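\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\mathsf{f}}
\newcommand{\aum}{\alpha_{\mathrm{um}}}
\newcommand{\atr}{\alpha_{\mathrm{tree}}}
\DeclareMathOperator{\diam}{diam}

\title{Optimal Multi-Embeddings into Ultrametrics and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multi-embedding represents each point of a metric space by several points of a simpler space. It is judged by its size and by how much it lengthens paths. For $n$-point metrics and ultrametric targets, path distortion $O(\log n)$ was known with size $n^{1+\Omega(1)}$, and linear size was known with path distortion $O(\log^2 n)$. We obtain both at once: size $(1+\eps)n$ and path distortion $O(\eps^{-1}\log n)$.

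We then determine the worst-case path distortion, up to absolute constant factors, for every number of points, aspect ratio and size, both for ultrametrics and for general trees. In particular, for trees of size $n^C$, $C\ge2$, it is $\Theta(1+\log n/\log C)$. This answers a question of Bartal and Mendel.
\end{abstract}

\section{Introduction}

Many optimization problems become tractable when the underlying metric is a tree. A single tree may have to distort an $n$-point metric by $\Omega(n)$ \cite{RR98}, while a random tree achieves expected distortion $O(\log n)$ \cite{Bar96,FRT04}. Bartal and Mendel \cite{BM04} proposed a deterministic alternative, in which points may be duplicated and only the lengths of paths must be preserved.

\begin{definition}[Multi-Embedding]
A \emph{multi-embedding} of $M=(V,d)$ into a finite metric space $N$ is a surjection $\f:N\to V$. Its \emph{size} is $|N|$, and the points of $\f^{-1}(x)$ are the \emph{representatives} of $x$. It is \emph{non-contractive} if $d_N(a,a')\ge d(\f(a),\f(a'))$ for all $a,a'\in N$.
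\end{definition}

\begin{definition}[Path Distortion]
A \emph{path} is a finite sequence $p=\langle u_1,\dots,u_m\rangle$ of points, and $\ell(p)=\sum_i d(u_i,u_{i+1})$. A \emph{lift} of $p$ is a path $\langle a_1,\dots,a_m\rangle$ in $N$ with $\f(a_i)=u_i$. A non-contractive multi-embedding is an \emph{$\alpha$-path embedding} if every path $p$ has a lift of length at most $\alpha\ell(p)$. The least such $\alpha$ is its \emph{path distortion}.
\end{definition}

A \emph{tree metric} is a subset of the vertices of an edge-weighted tree, with the induced distances. An \emph{ultrametric} satisfies $d(x,z)\le\max\{d(x,y),d(y,z)\}$, and every finite ultrametric is a tree metric. Throughout, $M$ has $n\ge2$ points and aspect ratio at most $\Delta$, and is scaled so that nonzero distances lie in $[1,\Delta]$. We write $\log$ for $\log_2$.

The main theorem of \cite{BM04} gives, for fixed $\beta>1$, an ultrametric of size $n^\beta$ and path distortion $O_\beta(\min\{\log n\log\log n,\log\Delta\log\log\Delta\})$. Bartal later sharpened it as follows.

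\begin{theorem}[\cite{Bar21}]\label{thm:old}
For $0<\eps\le1$, $M$ has an $O(\eps^{-1}\log\min\{n,2\Delta\})$-path embedding into an ultrametric of size $n^{1+\eps}$.
\end{theorem}

At linear size this gives $O(\log^2n)$. The clan embeddings of Filtser and Le \cite{FL21} use $1+\eps$ representatives per point in expectation, with path distortion $O(\eps^{-1}\log^2n)$; see also \cite{Fil21}. Joining the trees of a sparse probabilistic embedding \cite{CCGGP98,FRT04} gives path distortion $O(\log n)$ with size $O(n^2\log n)$ \cite{BM04}. The related copy tree embeddings of \cite{HHZ21} face a similar choice: cost $O(\log^2n)$ with $O(\log n)$ copies per point, or cost $O(\log n)$ with $O(n\log n)$ copies per point. In Section~\ref{sec:um} we show that the second logarithm is unnecessary.

\begin{theorem}\label{thm:linear}
For every $\eps>0$, $M$ has a $256(1+1/\eps)(1+\ln n)$-path embedding into an ultrametric of size at most $(1+\eps)n$. It can be constructed deterministically in time polynomial in $n$ and $1/\eps$.
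\end{theorem}

Ultrametrics of any size require path distortion $\Omega(\log n)$ in the worst case \cite{BM04}. General trees can do much better on some spaces, such as expanders, and \cite{BM04} asks for the worst-case path distortion into trees of polynomial size. We answer this question as part of a complete description of the trade-off.

For an integer $\Gamma\ge n$, let $\aum(n,\Delta,\Gamma)$ be the infimum of all $\alpha$ such that every $M$ as above has an $\alpha$-path embedding into an ultrametric of size at most $\Gamma$. Define $\atr(n,\Delta,\Gamma)$ in the same way for tree metrics. Put
\[
\kappa=\frac{\log(\Gamma-n+2)}{\log((\Gamma+1)/n)},\qquad
\Phi=\min\Bigl\{\kappa+\log n,\ \kappa\log\Bigl(1+\frac\Delta\kappa\Bigr)\Bigr\},\qquad
C=\max\Bigl\{2,\frac{\log\Gamma}{\log n}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
For all $n\ge2$, $\Delta\ge1$ and $\Gamma\ge n$, with absolute implied constants,
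\[
\aum(n,\Delta,\Gamma)=\Theta(\Phi),\qquad
\atr(n,\Delta,\Gamma)=\Theta\Bigl(1+\frac{\Phi}{\log C}\Bigr).
\]
\end{theorem}

The main cases are as follows, up to constant factors.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
size & ultrametrics & trees\\ \hline
$(1+\eps)n$, \ $n^{-1/2}\le\eps\le1$ & $\min\{\Delta,\eps^{-1}\log n\}$ & the same\\
$n^{1+1/k}$, \ $1\le k\le\log n$ & $\min\{\log n,\ k\log(1+\Delta/k)\}$ & the same\\
$n^C$, \ $C\ge2$ & $\log\min\{n,2\Delta\}$ & $1+\log\min\{n,\Delta\}/\log C$
\end{tabular}
\end{center}
Thus the factor $1/\eps$ in Theorem~\ref{thm:old} can be removed from the bound in terms of $n$, but is essentially necessary in the bound in terms of $\Delta$.

Our ultrametric construction uses the path decomposition of \cite{BM04} and a variant of the ball growing of \cite{Bar21}. Both works split the space into two parts that overlap in a shell, and pay for crossing the shell at every level of the recursion. We add a third part, consisting of the shell alone. It is embedded with \emph{smaller} distortion, and the saving pays for the crossings. This is affordable because the shell is light.

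The lower bounds are proved in Section~\ref{sec:trees}. The bound for sizes close to $n$ adapts the girth arguments of \cite{RR98,FL21}. The others use a path that makes independent random choices at all scales, in the spirit of the diamond graph bound for probabilistic embeddings \cite{GNRS04}. A short lift must predict many of these choices, and this requires many representatives.

We record some elementary estimates. Always $\kappa\ge1$ and $\min\{\kappa,\Delta\}\le\kappa\log(1+\Delta/\kappa)\le2\Delta$. Moreover,
\begin{align}
\Gamma\ge2n:&\quad \kappa=\Theta\Bigl(1+\frac{\log n}{\log(\Gamma/n)}\Bigr),\qquad
\Phi=\Theta\bigl(\min\{\log n,\ \kappa\log(1+\Delta/\kappa)\}\bigr);\label{eq:large}\\
\Gamma=n+r<2n:&\quad \ln n\le\frac{n\ln(r+2)}{r+1}\le\kappa\le\frac{2n\ln(r+2)}{r+1},\qquad
\Phi=\Theta(\min\{\kappa,\Delta\}).\label{eq:small}
\end{align}
In particular, $\Phi=\Theta(\log\min\{n,2\Delta\})$ when $\kappa=O(1)$, which holds for $\Gamma\ge n^2$.

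\section{Applications}

Suppose that $M$ is $\alpha$-path embedded in $N$. It is shown in \cite[Section~2]{BM04} that a $\rho$-competitive algorithm for metrical task systems on $N$ gives an $\alpha\rho$-competitive algorithm on $M$, and that a $\rho$-approximation for group Steiner tree on $N$ gives a $2\alpha\rho$-approximation on $M$. Theorem~\ref{thm:linear} therefore yields the following.

\begin{corollary}
Metrical task systems and group Steiner tree on an $n$-point metric reduce, deterministically and in polynomial time, to the same problems on an ultrametric with at most $2n$ points, at a loss of a factor $O(\log n)$.
\end{corollary}

The gain is in the size of the reduced instance; the best known ratios for these problems do not change. By Theorem~\ref{thm:main}, the factor $\alpha$ in these reductions cannot be made $o(\log n)$ for all metrics by using trees of polynomial size. With trees of size $n^{\log n}$ it is $\Theta(\log n/\log\log n)$.

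\section{Multi-Embedding into Ultrametrics}\label{sec:um}

We prove a weighted form of Theorem~\ref{thm:linear}. Fix $w:V\to[1,\infty)$. The \emph{weight} of a multi-embedding of $Z\subseteq V$ is $\sum_{x\in Z}w(x)|\f^{-1}(x)|$. For nonempty $Z$, let $B_Z(z,r)$ denote a closed ball in $Z$. Following \cite{Bar21}, put
\[
\mu(Z)=\max_{z\in Z}w\bigl(B_Z(z,\diam(Z)/4)\bigr).
\]
Then $1\le\mu(Z)\le w(Z)$, and $\mu$ is monotone under inclusion. In this section, an embedding of $Z$ always has as its target an ultrametric of diameter at most $\diam Z$.

\begin{theorem}\label{thm:weighted}
Let $t(Z)=1+\ln\mu(Z)$. For every $c>256\,t(Z)$, the set $Z$ has a $c$-path embedding of weight at most
\[
w(Z)\cdot\frac{c}{c-256\,t(Z)}.
\]
\end{theorem}

The proof uses two lemmas. The first combines embeddings of three subsets, and the second chooses the subsets.

\begin{lemma}\label{lem:glue}
Let $\emptyset\ne P\subseteq Q\subsetneq Z$, $S=Q\setminus P$ and $D=\diam Z$. Suppose that $d(P,Z\setminus Q)\ge\rho>0$ and $c\ge2D/\rho$. Suppose also that $Q$ and $Z\setminus P$ have $c$-path embeddings, and that $S$, if nonempty, has a $(c-2D/\rho)$-path embedding. Placing the targets at mutual distance $D$ gives a $c$-path embedding of $Z$.
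\end{lemma}

\begin{proof}
The result is an ultrametric, and the multi-embedding is non-contractive. Fix a path. A \emph{crossing} is a subpath with one end in $P$, the other end in $Z\setminus Q$, and all interior points in $S$. Distinct crossings have no step in common. Delete the steps and the interior points of all crossings. Each remaining block, possibly a single point, lies in $Q$ or in $Z\setminus P$, since otherwise it would contain a crossing. Lift it in the corresponding target, with distortion at most $c$.

Lift the interior of each crossing in the target of $S$. A crossing of length $l$ has $l\ge\rho$. Its lift, including the at most two steps between targets, has length at most $(c-2D/\rho)l+2D\le cl$.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $|Z|\ge2$ and $D=\diam Z$. Choose $x\in Z$ to maximize $\mu_0=w(B_Z(x,D/8))$. For an integer $k\ge1$, put $B_i=B_Z(x,(1+i/k)D/8)$. For every $1\le i\le k$, the sets $P=B_{i-1}$ and $Q=B_i$ satisfy
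\[
d(P,Z\setminus Q)\ge\frac D{8k},\qquad \diam Q\le\frac D2,\qquad \mu(Q)\le\mu_0\le w(P)\le w(Q)\le\mu(Z).
\]
For some $i$ we also have $w(Q)\le(\mu(Z)/\mu_0)^{1/k}w(P)$.
\end{lemma}

\begin{proof}
The distance bounds follow from the triangle inequality. The balls defining $\mu(Q)$ have radius at most $D/8$, so $\mu(Q)\le\mu_0$. Finally, $w(B_0)=\mu_0$ and $w(B_k)\le\mu(Z)$, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We use induction on $|Z|$, for all $c$ simultaneously. A singleton is embedded in itself. Otherwise take $\mu_0$ from Lemma~\ref{lem:shell}, write $t=t(Z)$, and set
\[
\sigma=c-256t,\qquad g=\ln\frac{\mu(Z)}{\mu_0},\qquad s=\sigma+256\max\{g,1\},\qquad k=\lfloor s/32\rfloor.
\]
Since $\max\{g,1\}\le t$, we have $s\le c$. Also $k\ge s/64$, so $g/k\le64g/s\le1/4$. Take $P,Q$ from the last assertion of Lemma~\ref{lem:shell}, and let $S=Q\setminus P$. Since $e^y-1\le5y/4$ on $[0,1/4]$,
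\begin{equation}\label{eq:light}
w(S)\le\frac{80g}{s}\,w(P)\le\frac5{16}\,\mu(Z)\le\frac{\mu(Z)}e.
\end{equation}
We have $t(Z\setminus P)\le t$ and $t(Q)\le t-g$. If $S\ne\emptyset$, then $t(S)\le t-\max\{g,1\}$, by monotonicity and \eqref{eq:light}.

Embed $Q$ and $Z\setminus P$ inductively with parameter $c$, and $S$ with parameter $c-16k$. The latter is allowed because
\[
c-16k-256\,t(S)\ge s-16k\ge s/2.
\]
Lemma~\ref{lem:glue}, with $\rho=D/(8k)$, gives a $c$-path embedding of $Z$.

Put $s'=\sigma+256g\le s$. The embeddings of $Q$ and $S$ have total weight at most
\[
\frac c{s'}w(Q)+\frac{2c}{s}w(S)\le\frac c{s'}\bigl(w(P)+3w(S)\bigr)
\le\frac c{s'}\Bigl(1+\frac{256g}\sigma\Bigr)w(P)=\frac c\sigma w(P),
\]
where we used \eqref{eq:light} and $s\ge\sigma$. The embedding of $Z\setminus P$ has weight at most $(c/\sigma)w(Z\setminus P)$. Adding the two bounds completes the induction.
\end{proof}

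Theorem~\ref{thm:linear} is the case $w\equiv1$, $c=256(1+1/\eps)(1+\ln n)$. The recursion has at most $(1+\eps)n$ leaves, each internal node has at least two children, and always $k\le c$. This gives the running time.

The minimax argument of \cite{FL21} now bounds the number of representatives of each individual point in expectation.

\begin{corollary}
For $0<\eps\le1$ there is a distribution over $O(\eps^{-1}\log n)$-path embeddings of $M$ into ultrametrics of size at most $(1+\eps)n$, such that $\E|\f^{-1}(x)|\le1+\eps$ for every $x\in V$.
\end{corollary}

\begin{proof}
Given a probability vector $\nu$ on $V$, apply Theorem~\ref{thm:weighted} with $w=1+n\nu$ and $c=256(1+2/\eps)(1+\ln2n)$. We get $\sum_xw(x)(|\f^{-1}(x)|-1)\le\eps n$. Hence the size is at most $(1+\eps)n$, and $\sum_x\nu(x)|\f^{-1}(x)|\le1+\eps$. Only finitely many vectors $(|\f^{-1}(x)|)_x$ can occur, so the minimax theorem applies.
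\end{proof}

From now on $w\equiv1$. The next proposition refines Theorem~\ref{thm:linear} when very few additional points are allowed. Write $\ln^+y=\max\{0,\ln y\}$.

\begin{proposition}\label{prop:few}
For every integer $k\ge8\ln n$, $M$ has an $O(k)$-path embedding into an ultrametric of size at most $n+(8n/k)\ln^+(n/k)$.
\end{proposition}

\begin{proof}
Let $c_0=512(1+\ln n)$. By Theorem~\ref{thm:weighted}, every nonempty $S\subseteq V$ has a $c_0$-path embedding of size at most $2|S|$. Put $\tau(Z)=\ln^+(\mu(Z)/k)\le k/8$. We show by induction on $|Z|$ that $Z$ has a $(c_0+32k)$-path embedding of size at most $|Z|(1+8\tau(Z)/k)$.

Singletons are trivial. Otherwise apply Lemma~\ref{lem:shell} with $2k$ in place of $k$. If $B_i=B_{i-1}$ for some $i$, use Lemma~\ref{lem:glue} with $P=Q=B_i$, and the claim follows from the monotonicity of $\tau$.

If not, then $|B_k|\ge\mu_1:=\max\{\mu_0,k\}$. Let $g=\ln(\mu(Z)/\mu_1)\in[0,k]$. For some $i>k$, the sets $P=B_{i-1}$, $Q=B_i$ and $S=Q\setminus P$ satisfy $|S|\le(e^{g/k}-1)|P|\le2g|P|/k$. Also $\tau(Q)\le\tau-g$, where $\tau=\tau(Z)$. Embed $Q$ and $Z\setminus P$ inductively, embed $S$ with distortion $c_0$, and apply Lemma~\ref{lem:glue}. The size is at most
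\[
|P|\Bigl(1+\frac{8(\tau-g)}k\Bigr)+4|S|+|Z\setminus P|\Bigl(1+\frac{8\tau}k\Bigr)\le|Z|\Bigl(1+\frac{8\tau}k\Bigr).\qedhere
\]
\end{proof}

The bound in terms of $\Delta$ is essentially that of \cite{Bar21}, with the recursion stopped at diameter $16k$.

\begin{proposition}\label{prop:aspect}
For every integer $k\ge1$, $M$ has an $O(k\log(1+\Delta/k))$-path embedding into an ultrametric of size at most $n^{1+2/k}$.
\end{proposition}

\begin{proof}
Setting all distances in $Z$ to $\diam Z$ gives a $(\diam Z)$-path embedding of size $|Z|$. This suffices if $\Delta\le16k$. In general, we claim that if $\diam Z\le16k2^h$ for an integer $h\ge0$, then $Z$ has a $16k(h+1)$-path embedding of size at most $|Z|\mu(Z)^{2/k}$.

We use induction on $|Z|$. The cases $h=0$ and $|Z|=1$ are done. Otherwise take $P,Q$ from the last assertion of Lemma~\ref{lem:shell}. Embed $Q$ and $S=Q\setminus P$ with parameter $h-1$, embed $Z\setminus P$ with parameter $h$, and apply Lemma~\ref{lem:glue}. With $y=(\mu(Z)/\mu_0)^{1/k}$, the first two embeddings have total size at most
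\[
(2y-1)|P|\mu_0^{2/k}\le y^2|P|\mu_0^{2/k}=|P|\mu(Z)^{2/k}.
\]
The third has size at most $|Z\setminus P|\mu(Z)^{2/k}$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for ultrametrics]
Suppose that $\Gamma\ge2n$. Theorem~\ref{thm:linear} gives $O(\log n)$. Proposition~\ref{prop:aspect}, with $k=\lceil2\log n/\log(\Gamma/n)\rceil=O(\kappa)$, gives $O(\kappa\log(1+\Delta/\kappa))$.

Suppose that $\Gamma=n+r<2n$. Distortion $\Delta$ is possible with size $n$. Apply Proposition~\ref{prop:few} with $k=\lceil9\kappa\rceil$. By \eqref{eq:small}, the number of additional points is at most $\frac89(r+1)$. Being an integer, it is at most $r$. Thus $\aum=O(\Phi)$ in both cases.

For $\Gamma\le n^2$, the lower bound follows from $\aum\ge\atr$ and the lower bound for trees, proved below. For $\Gamma>n^2$ we use the following result of \cite[Section~3]{BM04}: every path embedding of the unweighted $m$-vertex path into an ultrametric, of any size, has distortion $\Omega(\log m)$. Take $m=\min\{n,\lfloor\Delta\rfloor+1\}$, and add $n-m$ points at distance $\Delta$ from all other points.
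\end{proof}

\section{Multi-Embedding into Trees}\label{sec:trees}

\subsection{Large trees}

A tree can store many short paths explicitly, as in the embedding of expanders in \cite{BM04}. We do this at every scale, and control the size by telescoping ratios of ball sizes, as in \cite{FRT04}.

\begin{proposition}\label{prop:treeupper}
For every integer $R\ge10$, $M$ has an $O(1+\log_R\min\{n,\Delta\})$-path embedding into a tree metric of size at most $n^{R^2}$.
\end{proposition}

\begin{proof}
Let $L=1+\log_R\min\{n,\Delta\}$, $\gamma=(\log n)/L$, $r_j=R^j$ and $h=\lceil\log_R\Delta\rceil$. All balls are taken in $V$. For $0\le j\le h$, put
\[
G_j(x)=\frac{|B(x,r_{j+1})|}{|B(x,r_{j-1})|},\qquad K_j(x)=2+\frac{\log G_j(x)}\gamma.
\]
Note that $\prod_jG_j(x)\le n^2$.

\emph{Construction.} For $-1\le j\le h$ and nonempty $Z$ with $\diam Z\le8r_j$, we build a rooted tree $T(Z,j)$ whose vertices represent points of $Z$. The final tree is $T(V,h)$. For $j=-1$, both $Z$ and the tree are singletons.

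For $j\ge0$, write $r=r_{j-1}$. As long as $Y_i=Z\setminus\bigcup_{i'<i}B(z_{i'},2r)$ is nonempty, choose $z_i\in Y_i$ to maximize $|B(z_i,r)|$, and put $Z_i=Y_i\cap B(z_i,4r)$. Every subset of $Z$ of diameter at most $2r$ lies in some $Z_i$: take the first $i$ for which it meets $B(z_i,2r)$. If $x\in Z_i$, then $B(z_1,r),\dots,B(z_i,r)$ are disjoint subsets of $B(x,r_{j+1})$, each at least as large as $B(x,r)$. Hence
\begin{equation}\label{eq:index}
i\le G_j(x)\qquad(x\in Z_i).
\end{equation}
The \emph{rank} of the index $i$ is $1+\lceil(\log i)/\gamma\rceil$. It is at most $K_j(x)$ for $x\in Z_i$, and only $i=1$ has rank $1$.

A \emph{word} is a sequence of at most $R$ indices, all different from $1$, with nondecreasing ranks. Take a copy of $T(Z_1,j-1)$ for the empty word; its root is the root of $T(Z,j)$. For each word ending in $i$, take a copy of $T(Z_i,j-1)$. Join its root to the root of the copy for the word with the last letter removed. The length of this edge is $r$ plus the distance between the points represented by its ends. The resulting multi-embedding is non-contractive.

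\emph{Size.} All letters of a word ending in $i$ are at most $2^\gamma i$, so there are at most $(2^\gamma i)^{R-1}$ such words. By \eqref{eq:index}, a point $x$ is represented in at most $(2^\gamma G_j(x))^R$ of the copies, and in only one if $G_j(x)<2$. The number of levels with $G_j(x)\ge2$ is at most $\min\{2\log n,h+1\}\le2L\log R$. The size is therefore at most
\[
n\cdot n^{2R}\cdot2^{2\gamma RL\log R}=n^{1+2R+2R\log R}\le n^{R^2}.
\]

\emph{Distortion.} Call a step $xy$ of a path $p$ \emph{$j$-active} if $r_{j-1}/n\le d(x,y)\le8r_j$. Let $\Psi_j(p)$ be the sum of $d(x,y)(K_j(x)+K_j(y))$ over the $j$-active steps. A step is active for at most $\min\{3+\log_Rn,h+1\}\le3L$ levels, so $\sum_j\Psi_j(p)\le16L\,\ell(p)$. We prove by induction on $j$ that every path $p$ in $Z$ has a lift that is visited, in order, by a closed walk from the root of $T(Z,j)$ of length at most
\begin{equation}\label{eq:walk}
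100r_j+200\sum_{j'=0}^j\Psi_{j'}(p).
\end{equation}
This suffices. Indeed, apply \eqref{eq:walk} to many back-and-forth repetitions of $p$ and keep the cheapest traversal. The additive term vanishes in the limit, and $p$ has only finitely many lifts.

The case $j=-1$ is trivial. For $j\ge0$, cut $p$ greedily into segments $p_1,\dots,p_s$: whenever a step would bring the $j$-active length of the current segment to $r$ or more, delete that step and start a new segment. Let $b_u$ be the length of the step deleted after $p_u$. Any two points of a segment are connected by fewer than $n$ distinct steps of that segment, so its diameter is at most $2r$. Choose $i_u$ with $p_u\subseteq Z_{i_u}$, and let $k_u$ be the rank of $i_u$. With $\Psi=\Psi_j(p)$, we have
\begin{equation}\label{eq:charge}
(s-1)r\le r\sum_{u<s}k_u\le\Psi,\qquad\sum_{u<s}b_u(k_u+k_{u+1})\le\Psi.
\end{equation}

Divide the segments into consecutive batches of $R$, the last possibly shorter. In each batch choose a \emph{pivot} of least rank. The \emph{parent} of any other segment is the nearest segment in the direction of the pivot whose rank is no larger. Assign the empty word to segments of index $1$. Assign to any other segment the word of its parent (the empty word, for the pivot) followed by its own index. Lift each segment inductively in the copy for its word.

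The descendants of a segment form an interval of its batch. Hence, for each batch, we can start at the root, visit the roots of the assigned copies in order, and return, using each parent link at most twice. The link from the pivot to the root, also used twice, has length at most $9r_j$. Any other link has length at most the sum of $17r+b_u$ over the gaps $(u,u+1)$ that it spans.

Consider the links spanning a gap $(u,u+1)$ to the right of the pivot. They come from segments of distinct ranks, all at most $k_{u+1}$. To the left of the pivot the same holds with $k_u$. So at most $\min\{R,k_u+k_{u+1}\}$ links span the gap. Use the bound $R$ for the term $17r$ of the last gap. By \eqref{eq:charge}, the total travel between copies is at most
\[
18r_j\lceil s/R\rceil+34r\Bigl(R+2\sum_{u<s}k_u\Bigr)+2\Psi\le52r_j+88\Psi.
\]
The additive terms of the $s$ inductive walks contribute $100sr\le10r_j+100\Psi$. This proves \eqref{eq:walk}.
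\end{proof}

\subsection{Lower bounds}

We use two known results.
\begin{itemize}
\item (Gupta \cite{Gup01}.) For every tree metric $N$ there is a weighted tree $T$ with vertex set exactly $N$ such that $d_N\le d_T\le8d_N$. So an $\alpha$-path embedding into a tree metric gives an $8\alpha$-path embedding into the vertex set of a tree $T$ of the same size.
\item (Erd\H os and Sachs \cite{ES63}.) For all $q\ge2$ and $g\ge3$ there is a $(q+1)$-regular graph of girth at least $g$ with at most $q^{g+1}$ vertices.
\end{itemize}

For sizes close to $n$, one scale is enough.

\begin{proposition}\label{prop:girth}
Let $G$ be a graph with at least $\Gamma$ edges and girth at least $g$. Every $\alpha$-path embedding of the metric $\min\{d_G,\Delta\}$ into a tree metric of size at most $\Gamma$ has $8\alpha\ge\min\{\Delta,g-1\}$.
\end{proposition}

\begin{proof}
Suppose not, and pass to $T$. For each edge $aa'$ of $T$ of length less than $\Delta$, choose a path in $G$ from $\f(a)$ to $\f(a')$ that is no longer than this edge. Each edge $e$ of $G$ lifts to a pair at distance at most $8\alpha$ in $T$. The chosen paths along the connecting tree path form, together with $e$, a closed walk of length less than $g$. Such a walk uses every edge an even number of times. Hence the at most $\Gamma-1$ chosen paths span $\mathbb F_2^{E(G)}$, a contradiction.
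\end{proof}

We turn to many scales. Fix integers $g\ge16$, $L\ge1$ and $q\ge b\ge2$. Let $H$ be an Erd\H os--Sachs graph for $q$ and $g$. It has at most $q^{g+3}$ \emph{arcs}, that is, oriented edges. For $1\le j\le L$, let $H_j$ be the continuous metric graph obtained from $H$ by making each edge an interval of length $s_j=b^j$.

The points of the space $X=X(q,g,b,L)$ are the tuples $x=(\theta;e_1,\dots,e_L)$, where $0\le\theta<b^L$ is an integer and the $e_j$ are arcs. Let $\pi_j(x)\in H_j$ be the point of $e_j$ at distance $\theta\bmod s_j$ from its tail. For $x\ne y$, put
\[
d(x,y)=\min\Bigl\{\Delta_0,\ \max\bigl\{1,\ \max_jd_{H_j}(\pi_j(x),\pi_j(y))\bigr\}\Bigr\},\qquad\Delta_0=gb^{L+1}.
\]
This is a metric of aspect ratio at most $\Delta_0$, and $|X|\le q^{(g+4)L}$.

Take $L$ independent stationary non-backtracking random walks $(e_j(i))_{i\in\mathbb Z}$ on $H$. Given $e_j(i)$, the future and the past of the $j$th walk are independent, and in either direction each successive arc is uniform among $q$ choices. Let $\omega_j:\mathbb R\to H_j$ traverse $e_j(i)$ at unit speed during $[is_j,(i+1)s_j]$. For integer $t$, define
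\[
x_t=\bigl(t\bmod b^L;\ e_1(\lfloor t/s_1\rfloor),\dots,e_L(\lfloor t/s_L\rfloor)\bigr).
\]
Then $\pi_j(x_t)=\omega_j(t)$ and $d(x_t,x_{t+1})=1$.

Fix an $\alpha$-path embedding $\f$ of $X$ into a tree metric of size at most $\beta|X|$, and pass to $T$. Let $\tau$ be a large multiple of $b^L$. Choose a shortest lift $\langle a_0,\dots,a_\tau\rangle$ of $\langle x_0,\dots,x_\tau\rangle$, and put $\delta_t=d_T(a_t,a_{t+1})$. Thus $\sum_t\delta_t\le8\alpha\tau$.

Delete the edges of $T$ of length at least $\Delta_0$, and root each component of the remaining forest. Regard its edges as intervals. The \emph{ascent} of a vertex is the path from it to the root of its component. By mapping edges to shortest paths, extend $\pi_j\circ\f$ to a $1$-Lipschitz map $\psi_j$ from each component to $H_j$.

A \emph{$\lambda$-guessing scheme} gives each vertex $a$ of $T$, for each level $j$, two guesses that depend only on $a$ and $j$. The forward guess is a statement about the arcs that follow the current arc of the $j$th walk. The backward guess is a statement about the arcs that precede it. Conditionally on $x_t=\f(a)$, each guess must be correct at time $t$ with probability at most $1/\lambda$.

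\begin{lemma}\label{lem:guess}
Fix a $\lambda$-guessing scheme with $\lambda\ge256$ and $\beta\le\lambda^{L/4}$. Let $W_j$ be positive integers, and let $\varphi_j\ge0$ be functions with $\sum_jW_j\varphi_j(\delta)\le A\delta$ for all $\delta\ge0$. Suppose that for all $\tau$, $j$ and $0\le t<\tau-W_j$, the following holds outside an exceptional event of probability at most $1/4$:
\begin{quote}
If $\sum_{t\le u<t+W_j}\varphi_j(\delta_u)<1$, then at level $j$ the forward guess of $a_t$ is correct at time $t$, or the backward guess of $a_{t+W_j}$ is correct at time $t+W_j$.
\end{quote}
Then $\alpha\ge L/(32A)$.
\end{lemma}

\begin{proof}
Let $Y_t(a)$ be the number of guesses of $a$ that are correct at time $t$. Conditionally on $x_t=\f(a)$, the $2L$ guesses of a fixed $a$ are correct independently. The conditional expectation of $\lambda^{Y_t(a)}$ is therefore at most $4^L$. Summing over the representatives of $x_t$ gives
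\[
\E\,\lambda^{Y_t(a_t)}\le4^L\,\E|\f^{-1}(x_t)|.
\]
If $t$ is uniform in $\{0,\dots,\tau-1\}$, then $x_t$ is uniform in $X$. By Jensen's inequality,
\[
\frac1\tau\sum_{t<\tau}\E\,Y_t(a_t)\le\frac{2L+\log\beta}{\log\lambda}\le\frac L2.
\]
For each $j$ and $t<\tau-W_j$, the indicators of the two guesses being correct, the indicator of the exceptional event, and $\sum_u\varphi_j(\delta_u)$ add up to at least $1$. Summing over $j$ and $t$ and taking expectations, we get
\[
L\tau-\sum_jW_j\le\frac{L\tau}2+\frac{L\tau}4+8\alpha A\tau.
\]
Let $\tau\to\infty$.
\end{proof}

Our first scheme guesses one arc, and gains a factor of the girth at each scale.

\begin{proposition}\label{prop:one}
If $b=2$, $q\ge256$ and $\beta\le q^{L/4}$, then $\alpha\ge gL/512$.
\end{proposition}

\begin{proof}
Let $W_j=2s_j$ and $\varphi_j(\delta)=\mathbf 1[\delta>gs_j/4]$. Summing a geometric series shows that we may take $A=16/g$. There will be no exceptional event.

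Fix $j$, and write $s=s_j$, $\psi=\psi_j$ and $\rho=(g/4+3)s$. For a vertex $a$ of $T$ and an endpoint $v$ of the $j$th arc of $\f(a)$, let $z(a,v)$ be the first point of the ascent of $a$ whose image is at distance at least $\rho$ from $v$. If there is no such point, let $z(a,v)$ be the root. By continuity, $\psi(z(a,v))$ is within distance $\rho$ of $v$. Consider the edge along which a shortest path from $v$ to $\psi(z(a,v))$ leaves $v$; take any edge if these points coincide. When $v$ is the head of the arc, the forward guess is that the next arc lies on this edge. When $v$ is the tail, the backward guess is that the previous arc does. This is a $q$-guessing scheme.

Let $t'=t+2s$, and suppose that $\delta_u\le gs/4$ for $t\le u<t'$. Let $v$ and $v'$ be the tail and head of $e_j(\lfloor t/s\rfloor+1)$. This is the next arc at time $t$ and the previous arc at time $t'$. The vertices $a_t,\dots,a_{t'}$ lie in one component. The tree path from $a_t$ to $a_{t'}$ is covered by the tree paths from $a_u$ to $a_{u+1}$. Its image therefore stays within distance $gs/4+2s<\rho$ of both $v$ and $v'$.

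The ascents of $a_t$ and $a_{t'}$ merge on this tree path. Let $z$ be the first point of their common part whose image is at distance at least $\rho$ from $v$ or from $v'$, or the root if there is none. Suppose that $\psi(z)$ is at least as far from $v$ as from $v'$. Then $z=z(a_t,v)$.

We claim that the shortest path from $v$ to $\psi(z)$ leaves along $vv'$. Otherwise, prefixing it with the edge $v'v$ gives a non-backtracking path of length at most $\rho+s\le gs/2$. By the girth this is a shortest path, so $\psi(z)$ is farther from $v'$ than from $v$, a contradiction. Thus the forward guess of $a_t$ is correct. If instead $\psi(z)$ is farther from $v'$, the same argument shows that the backward guess of $a_{t'}$ is correct. Apply Lemma~\ref{lem:guess}.
\end{proof}

For larger trees we guess many arcs at once, and tolerate errors.

\begin{proposition}\label{prop:many}
If $g=16$, $b\ge8$, $q\ge(32b)^2$ and $\beta\le q^{bL/32}$, then $\alpha\ge L/1600$.
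\end{proposition}

\begin{proof}
Let $W_j=(b+1)s_j$ and
\[
\varphi_j(\delta)=\frac{10}{bs_j}\min\{\delta,bs_j\}\,\mathbf 1[\delta>s_j/4].
\]
The levels with $bs_j\le\delta$ contribute at most $2\delta$ to $\sum_j\min\{\delta,bs_j\}\mathbf 1[\delta>s_j/4]$. At most two other levels contribute, each at most $\delta$. So we may take $A=50$.

Fix $j$, and write $s=s_j$ and $\psi=\psi_j$. Let $F(a)$ consist of the first $2b$ distinct edges of $H_j$ whose midpoints are met by the image of the ascent of $a$, or of all such edges if there are fewer. The forward guess is that at least $b/4$ of the next $b$ arcs lie on edges of $F(a)$. The backward guess says the same of the previous $b$ arcs. Each guess is correct with probability at most
\[
2^b(2b/q)^{b/4}=(32b/q)^{b/4}\le q^{-b/8}.
\]
So we may take $\lambda=q^{b/8}\ge256$.

Let $t'=t+W_j$ and $i=\lfloor t/s\rfloor$. The exceptional event is that $e_j(i),\dots,e_j(i+b+1)$ do not lie on distinct edges. Its probability is at most $(b+2)^2/q\le1/4$. Suppose that it does not occur, and that $\sum_{t\le u<t'}\varphi_j(\delta_u)<1$. Call $u\in[t,t')$ \emph{long} if $\delta_u>s/4$. Then
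\begin{equation}\label{eq:long}
\sum_{u\text{ long}}\frac{5\delta_u}s\le\frac b2.
\end{equation}
In particular, $a_t,\dots,a_{t'}$ lie in one component. Let $J$ be the image under $\psi$ of the tree path from $a_t$ to $a_{t'}$. Let $J_u$ be the image of the tree path from $a_u$ to $a_{u+1}$. Then $J\subseteq\bigcup_uJ_u$.

If $u$ is not long, then $J_u$ can meet only the midpoints of $e_j(i),\dots,e_j(i+b+1)$. If $u$ is long, then $J_u$ meets at most $1+\delta_u/s\le5\delta_u/s$ midpoints. By \eqref{eq:long}, $J$ meets at most $b+2+b/2\le2b$ midpoints.

The mod $2$ homology class of a closed curve in $H_j$ is an element of the cycle space of $H$. It consists of edges covered by the curve, and is empty if the curve is shorter than $gs$. Let $\Lambda$ be $\omega_j|_{[t,t']}$ followed by $J$ in reverse. Let $\Lambda_u$ be $\omega_j|_{[u,u+1]}$ followed by $J_u$ in reverse. Since $\psi$ is defined on a tree, the class of $\Lambda$ is the sum of the classes of the $\Lambda_u$. The class of $\Lambda_u$ is empty unless $u$ is long, in which case it has at most $(1+\delta_u)/s\le5\delta_u/s$ edges. So the class of $\Lambda$ has at most $b/2$ edges.

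If $J$ misses the midpoint of one of $e_j(i+1),\dots,e_j(i+b)$, then $\Lambda$ crosses that midpoint exactly once, and the edge belongs to its class. Hence $J$ meets at least $b/2$ of these $b$ midpoints. Now $J$ is the union of the images of initial parts of the ascents of $a_t$ and $a_{t'}$. One of the two parts meets at least $b/4$ of these midpoints, and at most $2b$ midpoints in all. So the forward guess of $a_t$ or the backward guess of $a_{t'}$ is correct. Apply Lemma~\ref{lem:guess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for trees]
For $C<100$, the upper bound follows from $\atr\le\aum=O(\Phi)$. For $C\ge100$, use Proposition~\ref{prop:treeupper} with $R=\lfloor\sqrt C\rfloor$.

For the lower bound, note that always $\atr\ge1$. Suppose that $|X|\le n$ and $\Delta_0\le\Delta$. Form an $n$-point space from $\lfloor n/|X|\rfloor$ copies of $X$ and some single points, with all these parts at mutual distance $\Delta$. In a multi-embedding of size at most $\Gamma$, some copy has at most $(2\Gamma/n)|X|$ representatives. So Propositions~\ref{prop:one} and~\ref{prop:many}, with $\beta=2\Gamma/n$, give lower bounds on $\atr(n,\Delta,\Gamma)$. It remains to choose the parameters.

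\emph{Case 1: $\Gamma\ge2n$ and $g:=\lfloor\min\{\log n/(16\log\beta),\Delta/4\}\rfloor\ge16$.} Take
\[
b=2,\qquad L=\Bigl\lfloor\min\Bigl\{\log\frac\Delta g-1,\ \frac{\log n}{16g}\Bigr\}\Bigr\rfloor\ge1,\qquad q=\lfloor n^{1/(2gL)}\rfloor\ge256.
\]
Then $|X|\le q^{2gL}\le n$, $\Delta_0\le\Delta$, and $q^{L/4}\ge n^{1/(16g)}\ge\beta$. Proposition~\ref{prop:one} gives
\[
\atr=\Omega(gL)=\Omega\bigl(\min\{g\log(\Delta/g),\log n\}\bigr).
\]
By \eqref{eq:large}, $g=\Theta(\min\{\kappa,\Delta\})$. Since also $\Delta/g\ge4$, this bound is $\Omega(\Phi)$.

\emph{Case 2: $\Gamma\ge2n$, but Case 1 does not apply.} Now $\Delta=O(1)$ or $\kappa=O(1)$, so $\Phi=O(\log\min\{n,2\Delta\})$. Take
\[
g=16,\qquad b=\lceil1280C\rceil,\qquad L=\Bigl\lfloor\frac{\log_b\min\{n,\Delta\}}{80}\Bigr\rfloor.
\]
If $L=0$, the bound $\atr\ge1$ suffices. Otherwise let $q=\lfloor n^{1/(20L)}\rfloor\ge b^4\ge(32b)^2$. Then $|X|\le q^{20L}\le n$, $\Delta_0\le b^{80L}\le\Delta$, and $q^{bL/32}\ge n^{b/1280}\ge n^C\ge\beta$. Proposition~\ref{prop:many} gives $\atr=\Omega(L)=\Omega(\Phi/\log C)$.

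\emph{Case 3: $\Gamma=n+r<2n$.} If $r+1>n/27$, then $\kappa=O(\log n)$ by \eqref{eq:small}. The previous cases give
\[
\atr(n,\Delta,\Gamma)\ge\atr(n,\Delta,2n)=\Omega(\min\{\log n,\Delta\})=\Omega(\Phi).
\]
Otherwise take a cubic graph of girth at least $\lfloor\log(r+1)\rfloor+3$ with at most $16(r+1)$ vertices. A disjoint union of copies of it has between $2(r+1)$ and $18(r+1)$ vertices. This union has at most $27(r+1)$ edges, and at least $r+1$ more edges than vertices. Subdivide each edge into $\lfloor n/(27(r+1))\rfloor$ edges, and attach leaves until there are exactly $n$ vertices. The resulting graph has more than $\Gamma$ edges, and its girth is $\Omega(\kappa)$ by \eqref{eq:small}. Proposition~\ref{prop:girth} gives $\atr=\Omega(\min\{\kappa,\Delta\})=\Omega(\Phi)$.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} settles the trade-off between total size and path distortion. Up to polynomial size, general trees improve on ultrametrics by only a constant factor in the worst case, although they can be much better on particular spaces.

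Our bounds on the number of representatives of an individual point in an ultrametric hold only in expectation. We do not know whether path distortion $O(\log n)$ is possible with polylogarithmically many representatives of \emph{every} point. It would also be interesting to determine the trade-off for planar and doubling metrics, and for target trees whose edges must be copies of edges of a given graph.

\end{document}
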